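# Hyperbolic Floquet codes with graph-edge syndromes at every encoding rate

Claude

*Autonomous unpublished manuscript*

## Abstract

Floquet codes protect quantum information with a periodic schedule of low-weight measurements. The hyperbolic color Floquet code combines $XX$ and $ZZ$ measurements, encoding rate $1/8$, logarithmic distance, and graph-edge syndromes that can be decoded by minimum-weight perfect matching (MWPM). Other tilings raise the rate, but no schedule of this kind can exceed $1/2$. We remove this barrier with the hyperbolic tape Floquet code. For every $R<1$, it uses only $XX$ and $ZZ$ measurements on a graph of maximum degree three, and has the following properties: (i) the rate is at least $R$, with all ancillas counted; (ii) the syndromes are graph-edge, even for correlated measurement faults; (iii) the circuit-level distance on $n$ qubits is $\Omega(\ln n/\kappa(R))$, where $\kappa(R)=-\ln(1-\sqrt R)$; and (iv) the period is $O(1/(1-R))$. We prove that MWPM has a positive threshold. We also prove that every code with graph-edge syndromes and $k$ logical qubits has distance at most $3+2\ln(n+1)/\kappa(k/n)$, whatever its geometry or check weights. Both the distance and the period of our code are optimal up to constant factors independent of $R$.

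## 1 Introduction

The cost of a quantum memory depends on the number of physical qubits, the measurements they must support, and the work needed to decode the outcomes. These costs tend to compete. High-rate codes usually have heavy checks and complicated syndromes, whereas codes with simple checks and decoders usually store few logical qubits.

Floquet codes [1] reduce the measurement cost by inferring large stabilizers from two-body measurements. The Floquet color code [2, 3] needs only $XX$ and $ZZ$, and hyperbolic Floquet (HF) codes [4–6] have a finite encoding rate. Ozawa, Kudo, Takeuchi, and Yoshida [7] combined these features in the hyperbolic color Floquet (HCF) code. On the $\{8,3\}$ tiling, it has asymptotic rate $1/8$, logarithmic distance, and graph-edge syndromes.

Two questions remain. The first concerns the rate. Other tilings have been studied [8, 9], and the rate on the $\{p,3\}$ tiling approaches $1/2-3/p$ [5, 10]. However, these schedules measure $n/2$ independent checks at once, so none can pass $1/2$. The second question is whether some other geometry or schedule could give graph-edge syndromes with a better distance.

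We answer both questions. Throughout, let

$$\kappa(R)=\ln\frac1{1-\sqrt R}.$$

This function is increasing and satisfies $\kappa(R)\ge\sqrt R$. Our construction, the hyperbolic tape Floquet (HTF) code, gives the following result.

**Theorem 1.** There are absolute constants $c,C>0$ such that, for every $R\in(0,1)$, there are Floquet codes on arbitrarily large numbers $n$ of qubits with these properties.

1. Every measurement is $XX$ or $ZZ$ on an edge of a fixed graph of maximum degree three.
2. The encoding rate satisfies $k/n\ge R$.
3. The $X$ part and the $Z$ part of any single fault each flip zero or two detectors.
4. The circuit-level distance satisfies $d\ge c\ln n/\kappa(R)$.
5. The period satisfies $T\le C/(1-R)$.
6. There is $p_{\rm th}(R)>0$ such that, under local stochastic noise of rate $p\le p_{\rm th}(R)$, MWPM fails over $\tau$ periods with probability at most $2(\tau+1)/n$.

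The second result shows that items 4 and 5 are optimal.

**Theorem 2.** Consider any Floquet code of rate $R=k/n\in(0,1)$.

(a) Suppose that, at some time, each qubit has two different nonidentity Pauli errors that each flip at most two detectors. Then

$$d\le 3+\frac{2\ln(n+1)}{\kappa(R)}. \tag{1}$$

In particular, $k(d-3)^2\le4n\ln^2(n+1)$ whenever $d\ge3$.

(b) If all measurements have weight at most two and $d\ge2$, then $T\ge 1/(3(1-R))$.

Thus the best distance compatible with graph-edge syndromes at rate $R$ is $\Theta(\ln n/\kappa(R))$ as $n\to\infty$. These results are asymptotic, and we report no simulations. The constants in the construction are large, and we do not claim to improve on the numerical threshold of the HCF code.

The remaining sections are arranged as follows.

- Section 2 constructs the tilings.
- Section 3 fixes definitions and compares earlier codes and bounds.
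- Section 4 gives the measurement primitives.
- Section 5 defines the HTF code.
- Section 6 specifies the noise model and decoder.
- Section 7 proves Theorems 1 and 2.
- Section 8 concludes.

All constants hidden in $O(\cdot)$ are absolute.

## 2 Hyperbolic geometry and tilings

We start from one hexagonal tiling. Merging its faces gives high rates, and subdividing gives low rates.

### 2.1 Hyperbolic preliminaries

Let $\mathbb D$ be the hyperbolic plane. By Poincaré's polygon theorem, the reflections $\sigma_i$ in the sides of a compact convex right-angled polygon generate a discrete group with that polygon as a fundamental domain. Its defining relations are $\sigma_i^2=(\sigma_i\sigma_{i+1})^2=1$ [11].

Let $W$ be this group for the regular right-angled hexagon $H$. Its Tits representation in $\mathrm{GL}_6(\mathbb Z)$ is faithful [11] and is given by

$$\sigma_ie_j=\begin{cases}-e_j,&j=i,\\ e_j,&j\equiv i\pm1\pmod 6,\\ e_j+2e_i,&\text{otherwise.}\end{cases}$$

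For an odd prime $q$, let $\Gamma_q\le W$ be the kernel of reduction modulo $q$. It is normal, has index at most $q^{36}$, and is torsion-free by Minkowski's lemma. Its elements have determinant one, so they preserve orientation.

The *systole* $\operatorname{sys}\Sigma$ of a surface is the length of its shortest noncontractible loop. The next lemma is the usual congruence argument (compare [12]).

**Lemma 1.** There is an absolute $c_0>0$ such that, for all large $q$ and all finite-index subgroups $\Gamma\le\Gamma_q$, the closed orientable surface $\mathbb D/\Gamma$ has systole at least $c_0\ln q$.

*Proof.* A nonidentity $\gamma\in\Gamma_q$ has an entry of magnitude at least $q-1$. Each generator has $\ell_1$ operator norm three, so the word length satisfies $|\gamma|\ge\log_3(q-1)$. For a fixed $o\in H$, the Švarc–Milnor lemma gives $\operatorname{dist}(o,\gamma o)\ge c_1|\gamma|-c_2$ with absolute positive constants. Every point lies within $\operatorname{diam}H$ of some $wo$ with $w\in W$, and $w^{-1}\gamma w\in\Gamma_q$. Hence $\gamma$ moves every point by at least $c_1\log_3(q-1)-c_2-2\operatorname{diam}H$. ∎

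### 2.2 Checkerboard tiling

A *checkerboard tiling* of a closed orientable hyperbolic surface $\Sigma$ has four distinct faces at every vertex. Its faces are embedded polygons with an even number of sides. They are labeled $X$ or $Z$, with opposite labels across each edge. We use the following parameters:

- $N$ and $F$ are the numbers of vertices and faces.
- $r$ is the largest number of sides of a face.
- $\delta$ is the largest diameter of a face lifted to $\mathbb D$.
- $\nu$ is the number of classes in a chosen partition of the faces, where faces in one class share no vertex.

Place a qubit on each vertex, and let the check $S_f$ be the product of $X$ or $Z$ around the face $f$, according to its label. This is a hyperbolic surface code [13]. The tiling has $2N$ edges, so by Euler's formula the number of logical qubits is

$$K=N-F+2. \tag{2}$$

### 2.3 Hyperbolic coarsening

Let $r=2h+4$ with $h\ge1$. Repeated reflection of $H$ in its odd-numbered sides produces a trivalent tree of hexagons. Let $P$ be the union of the first $h$ hexagons in breadth-first order.

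Each new hexagon is attached along a whole side of the current polygon. The angles at the two ends of that side become straight, and only even-numbered sides merge. The polygon therefore stays convex and right-angled, and gains two sides. Hence $P$ is a right-angled $r$-gon. The chosen subtree has depth $O(\ln r)$, so $\operatorname{diam}P=O(\ln r)$.

The reflection group $W_P\le W$ of $P$ maps onto $\mathbb Z_2^2$ by sending successive generators alternately to $(1,0)$ and $(0,1)$. Let $\Gamma$ be the intersection of the kernel with $\Gamma_q$. Assign to the tile $wP$ the image of $w$ as its class. All four classes meet at every vertex. Label the classes $(0,0)$ and $(1,1)$ by $X$, and the other two by $Z$.

For large $q$ the systole exceeds the face diameter, so the faces embed in $\mathbb D/\Gamma$. We obtain a checkerboard tiling with

$$N=rF/4,\qquad F\le4q^{36},\qquad \nu=4,\qquad \delta=O(\ln r). \tag{3}$$

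Because every $W_P$ lies in the same group $W$, the systole constant does not depend on $r$.

### 2.4 Semi-hyperbolic refinement

For low rates we use the subdivision of [14]. Suppose that $\mathbb D/\Gamma_q$ contains $F_0\le q^{36}$ hexagons. The dual tiling has $F_0$ vertices, $3F_0$ edges, and $3F_0/2$ congruent squares. Identify each square with the Euclidean unit square by one fixed bi-Lipschitz map that respects its symmetries, and divide it into an $\ell\times\ell$ grid.

Now take the medial tiling. Its vertices are the edges of the grid, its $X$ faces are the vertices of the grid, and its $Z$ faces are the small squares. Each face has four or six sides and meets at most twelve others, so greedy coloring needs at most thirteen classes. For large $q$ we obtain a checkerboard tiling with

$$N=3F_0\ell^2,\qquad K=F_0/2+2,\qquad r=6,\qquad\nu\le13,\qquad\delta=O(1/\ell). \tag{4}$$

## 3 Floquet code landscape

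### 3.1 Basics of quantum error correction

**Schedules and faults.** A Floquet code repeats a sequence of $T$ steps. Each step measures Pauli operators with disjoint supports. The number $n$ includes every physical qubit. A *location* is one measurement, or one idle qubit, in one step. A *fault* applies arbitrary Pauli errors to the qubits of a location, before and after it, and may also flip its outcome.

**Memory experiments.** We start from a pure stabilizer state in which $k$ logical qubits are maximally entangled with $k$ noiseless reference qubits. We run $\tau\ge1$ noisy periods, with noiseless periods before and after them. The time in Theorem 2(a) lies in the noisy part.

A *detector* is a parity of outcomes that is deterministic without faults. A code comes with a list of detectors supplied to its decoder. For each of the $2k$ single-qubit reference operators $P_j$ of type $X$ or $Z$, there is also a deterministic *observable*. It is a product of some outcomes, the final value of $P_j$, and the final value of a physical Pauli operator.

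The *circuit-level distance* $d$ is the least number of faults that flip an observable and no detector.

### 3.2 Graph-edge syndromes

In an $XX/ZZ$ schedule, the *$X$ part* of a fault consists of its $X$ errors and any flip of a $ZZ$ outcome. The *$Z$ part* is defined symmetrically. The syndromes are *graph-edge* if each part flips at most two detectors. The two parts are then decoded by separate matchings.

The HCF code has this property when Pauli errors and outcome flips are separate events [7]. A correlated fault can flip more. For example, an $XX$ error just before a green $ZZ$ measurement flips two green detectors, and a flip of that outcome adds a red and a blue one. Theorem 1 covers such correlated faults too.

Any code with graph-edge syndromes satisfies the hypothesis of Theorem 2(a), with the errors $X$ and $Z$ on each qubit.

### 3.3 Earlier codes and bounds

**High-rate codes.** Static hyperbolic surface codes reach rates close to one by using large checks [13]. Rewriting methods turn stabilizer codes into schedules of one- and two-body measurements [15, 16]. Stairway codes [17] and Floquet Abelian multicycle codes [18] obtain pair-measurement schedules from algebraic codes whose syndromes contain hyperedges. To our knowledge, no earlier work gives a pair-measurement code with graph-edge syndromes, growing distance, and rate above $1/2$.

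**Upper bounds.** Codes that are local in the Euclidean plane obey $kd^2=O(n)$ [19]. Delfosse [20] proved $kd^2=O(n\log^2k)$ for surface codes with a fixed bound on face sizes and degrees. Recent bounds cover weight-four CSS codes with two checks of each type per qubit [21], and codes whose check graphs are doubling with polynomial growth [22]. Theorem 2(a) assumes no surface, growth condition, check weight, or CSS structure. It also remains informative as $R\to1$.

**Table 1.** Comparison of hyperbolic Floquet codes.

| | HTF (this work) | HCF [7] | HF [5, 6] |
|---|---|---|---|
| Measurements | $XX,ZZ$ | $XX,ZZ$ | $XX,YY,ZZ$ |
| Maximum degree | 3 | 3 | 3 |
| Asymptotic rate | at least any given $R<1$ | $1/8$ on $\{8,3\}$; never above $1/2$ | $1/2-3/p$ on $\{p,3\}$ |
| Distance | $\Theta(\ln n/\kappa(R))$ | $\Theta(\log n)$ | $\Theta(\log n)$ |
| Period | $\Theta(1/(1-R))$ | 6 | 3 |
| Syndromes | graph-edge for all faults | graph-edge for uncorrelated faults | hyperedge |
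| Threshold | positive, proved | about $1.5\%$, numerical | $1.5$–$2\%$, numerical |

## 4 Two-body measurement primitives

This section shows how to measure a large check with a constant number of ancillas and degree-three connectivity.

We use stabilizer flows [23]. A *flow* $O\to O'$ is a Pauli operator followed through a measurement sequence. It must commute with each measurement when that measurement is made. It may then be multiplied by the measured operator, in which case the outcome is recorded. The final value of $O'$ equals the initial value of $O$ times the recorded outcomes.

A fault *flips* a flow if it reverses this relation. Each Pauli error that anticommutes with the current operator contributes one reversal, as does each flipped recorded outcome. Two faults are *equivalent* if they flip the same flows among those constructed below.

Quantum states will move between physical qubits. We call a physical qubit a *site*, and a moving qubit state an *item*. A site holding no item is *empty*, and its state is arbitrary.

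### 4.1 Hops

Let $1,2,3$ be a path of sites, with sites 1 and 2 empty and an item on site 3. A *hop* is the teleportation sequence

$$X_1X_2,\quad Z_1Z_2,\quad X_2X_3,\quad Z_2Z_3.$$

**Lemma 2.** A hop moves the item to site 1 and leaves sites 2 and 3 empty. The $X$ part of any fault in a hop is equivalent to the identity or to $X$ on that item, and likewise for $Z$.

*Proof.* The two flows are $X_3\to X_1X_2X_3\to X_1$ and $Z_3\to Z_1Z_2Z_3\to Z_1$. An $X$ part can flip only the second, as an $X$ error on the item does. A $Z$ part can flip only the first. ∎

Each hop prepares its own Bell pair. This prevents one wrong outcome from affecting two different items.

### 4.2 Parity sequence

Let $v_1,\dots,v_s$ be data items with $s$ even, and let $S=Z_{v_1}\cdots Z_{v_s}$. Take three ancilla items $a,m,b$ in any state. Set $c_i=a$ for even $i$ and $c_i=b$ for odd $i$. The *parity sequence* is

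$$Z_aZ_m,\qquad\bigl[X_mX_{c_{i-1}},\ Z_mZ_{v_i},\ X_mX_{c_i}\bigr]_{i=1}^{s},\qquad Z_aZ_m. \tag{5}$$

We call the bracketed triple *block $i$*. The sequence is in the spirit of the pair-measurement circuits for weight-four checks in [24, 25]. It has three kinds of flow.

**Data $Z$ flows.** Each $Z_{v_i}$ commutes with the whole sequence.

**Readout flow.** Multiply $S$ by every $ZZ$ measurement. After the initial measurement ($i=0$), and after the $ZZ$ measurement in block $i$, the operator is

$$Z_aZ_m^{\,i+1}Z_{v_{i+1}}\cdots Z_{v_s}.$$

It commutes with $X_mX_{c_i}$, which is the only $XX$ operator measured before the next $ZZ$. Since $s$ is even, the last measurement completes a flow $S\to I$. The product of the $ZZ$ outcomes is therefore the value of $S$.

**Data $X$ flows.** Multiply $X_{v_i}$ by the two $XX$ measurements in block $i$:

$$\xi_i:\quad X_{v_i}\to X_{v_i}X_mX_{c_{i-1}}\to X_{v_i}X_aX_b. \tag{6}$$

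This operator commutes with each measurement when it is made, except for the last $Z_aZ_m$. In a product of an even number of the $\xi_i$, the factors $X_aX_b$ cancel, so such a product is a flow through the whole sequence.

Every data Pauli operator $O$ that commutes with $S$ thus has a flow $O\to O$. The sequence measures $S$, up to a known Pauli frame. Exchanging $X$ and $Z$ gives the sequence for an $X$ check.

**Lemma 3.** Consider one fault during (5), possibly on an idle item. Its $Z$ part is equivalent to $Z$ on a possibly empty interval of $v_1,\dots,v_s$, applied after the sequence. Its $X$ part is trivial, or equivalent to a wrong value of $S$, or equivalent to one error $X_{v_i}$ before or after the sequence.

The proof is in Appendix A.

### 4.3 Tapes

A *tape* of length $L$ is the path on sites $1,\dots,4L$, together with the edges $(4i+1,4i+4)$ for $0\le i<L$. It is a chain of $L$ squares, each entered and left at adjacent corners.

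**Lemma 4.** Suppose that sites $1,\dots,8$ of a tape hold no data, and that $v_1,\dots,v_s$ lie in increasing order on sites of equal parity. Then the parity sequence can be performed in $O(L)$ steps along tape edges. Only hops and the measurements (5) are used, and every item returns to its original site.

The proof is in Appendix B. The three ancillas travel along the tape and meet each $v_i$ in turn.

## 5 Code construction

### 5.1 Lattice and schedule

Start from a checkerboard tiling. Replace each vertex by a square with one site for each incident edge, in cyclic order. Join the two sites that belong to each edge. The resulting lattice is trivalent.

Next, let each face choose one of its edges as its *home*. Into each chosen edge, insert two ancilla squares in series, each entered and left at adjacent corners. An edge chosen by both of its faces receives only one such pair. The maximum degree remains three. If $B\le F$ edges are chosen, then

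$$n=4N+8B. \tag{7}$$

The data are four copies of the surface code of Section 2.2. The square at a vertex $v$ holds qubit $v$ of each copy. Call one of its sites black if an $X$ face lies on the left when one leaves $v$ along the corresponding edge, and white otherwise. The colors alternate around a square and differ at the two ends of an edge. Place copies 1 and 2 on the black sites, and copies 3 and 4 on the white sites.

Each face $f$ defines a tape of length at most $3r$. It begins with the two home squares and follows the boundary of $f$, taking the three-edge route around every square. Colors alternate along this path, and each inserted pair adds eight sites. Hence the qubits of any one copy lie on sites of equal parity, and Lemma 4 applies.

A period consists of $4\nu$ *stages*, one for each copy and each face class. In a stage, we measure $S_f$ on that copy for every $f$ in that class. These faces share no vertex, so their tapes are disjoint and run in parallel. Therefore

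$$T=O(\nu r). \tag{8}$$

### 5.2 Detector structure

Fix a copy and a face $f$. The stage that measures $S_f$ has flows $S_f\to I$ and $S_f\to S_f$. Their product is a flow $I\to S_f$. Every other stage has a flow $S_f\to S_f$, because the checks commute. Concatenation gives

$$I\to S_f\to\cdots\to S_f\to I$$

between consecutive measurements of $S_f$. Its recorded outcomes form a detector, which compares two consecutive values of $S_f$ in the tracked Pauli frame.

These are the only detectors we use. In particular, we discard the redundancy between successive hops. The memory experiment has one noiseless period at each end, and hence $4F(\tau+1)$ detectors.

### 5.3 Logical operator

Each logical operator of each surface-code copy commutes with all checks, so it has a flow to itself through every stage. The flows of a basis of $X$- and $Z$-type logical operators define the observables. By (2),

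$$k=4(N-F+2). \tag{9}$$

For the coarsened tiling, let every face choose the image of one fixed side of $P$. Each chosen edge is then chosen by both of its faces, so $B=F/2$. Equations (3), (7), and (9) give

$$n=(r+4)F,\qquad k=(r-4)F+8,\qquad \frac kn>\frac{r-4}{r+4}. \tag{10}$$

For example, $r=14$ gives a rate above $5/9$, and $r=76$ gives a rate above $9/10$.

For the refined tiling, $B\le F\le N$. Hence

$$n\le36F_0\ell^2,\qquad k>2F_0,\qquad \frac kn>\frac1{18\ell^2}. \tag{11}$$

## 6 Noise model and decoder

### 6.1 Noise model

Noise is *local stochastic with rate $p$* if any specified $j$ locations are all faulty with probability at most $p^j$. The faults at those locations are arbitrary. This covers the measurement and idle noise of both the independent and the correlated EM3 models used in [7], after at most doubling $p$.

### 6.2 Decoder

For each Pauli type, form a multigraph whose vertices are the detectors of that type. Add one edge for each location and each fault part at that location that flips two of these detectors. MWPM with unit edge weights finds a smallest edge set with the observed syndrome [26]. The decoder predicts the observable flips of that set.

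## 7 Analytical calculation

### 7.1 Detector weight

An *arc* is a set of consecutive vertices of a face. A single vertex counts as an arc.

**Proposition 1.** The $Z$ part of a fault is trivial, or equivalent to a wrong value of one $X$ check, or equivalent to $Z$ on an arc of one $Z$ face, in one copy, between two stages. It flips zero or two detectors. The same holds with $X$ and $Z$ exchanged.

*Proof.* By Lemma 2, a fault in a hop is equivalent to an error on one idle item. For the items of a running parity sequence, the classification follows from Lemma 3 and its version for $X$ checks. An error on any other data item is an arc of length one. Errors on all remaining sites meet no flow.

A wrong check value flips the two detectors that use it. For an arc $v_i,\dots,v_j$ of a $Z$ face, let $f_l$ be the $X$ face across the edge $v_lv_{l+1}$. The error $Z_{v_l}$ violates the checks of $f_{l-1}$ and $f_l$. The syndrome of the arc therefore telescopes to $f_{i-1}+f_j$ modulo two. Each violated check flips exactly one detector, the one whose time interval contains the error. ∎

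### 7.2 Circuit-level distance

**Proposition 2.** The HTF code satisfies $d\ge\operatorname{sys}\Sigma/(3\delta)$.

*Proof.* Suppose that $w$ faults flip no detector and that $3\delta w<\operatorname{sys}\Sigma$. Each detector and observable involves one copy and one Pauli type, so it suffices to treat the $Z$ parts on one copy.

By Proposition 1, their total data error is a product of at most $w$ arcs. The first and last values of each check are noiseless, and they agree because no detector is flipped. The total error therefore commutes with every $X$ check.

Choose a base point in each $X$ face. Represent $Z_v$ by a path through $v$ between the base points of its two $X$ faces, running inside those faces. These paths are the edges of the usual surface-code cellulation, in which the products of $Z$ checks are exactly the null-homologous cycles.

An arc becomes a path between two base points. Lift it to $\mathbb D$. Its first and last tiling vertices lie on one lifted $Z$ face, so its endpoints are at distance at most $3\delta$. The path is thus homotopic, with endpoints fixed, to a path of length at most $3\delta$.

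Every base point is an endpoint an even number of times, so the arcs join into closed walks. Each walk is homotopic to a loop of length at most $3\delta w<\operatorname{sys}\Sigma$ and is therefore contractible. The total error is a product of checks and flips no observable. ∎

### 7.3 Circuit-level threshold

The flow of a detector for $f$ lasts at most two periods. It stays on the tapes of the faces that meet $f$. There are at most $2r+1$ such tapes, each with at most $12r$ sites. The decoding graphs therefore have maximum degree at most some $\mu=O(r^2T)$ that depends only on $r$ and $\nu$.

**Proposition 3.** If $d\ge2$ and $2\mu\sqrt p\le1/2$, the failure probability of MWPM satisfies

$$P_{\rm L}\le2n(\tau+1)(2\mu\sqrt p)^d. \tag{12}$$

*Proof.* We use the counting argument of [26]. Since $d\ge2$, a fault part that flips no detector flips no observable. In one decoding graph, let $E$ be the edges of the actual faults and $E'$ the output of the decoder.

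The symmetric difference of $E$ and $E'$ is an edge-disjoint union of simple cycles. If decoding fails, one of them flips an observable, so its length $l$ is at least $d$. At least half of its edges lie in $E$, since otherwise adding it to $E'$ would give a smaller solution. These edges of $E$ belong to distinct locations.

For a fixed cycle, this event has probability at most $2^lp^{l/2}$. There are $4F(\tau+1)\le n(\tau+1)$ detectors in total, and hence at most $n(\tau+1)\mu^l$ cycles of length $l$. Summing over $l\ge d$ gives (12). ∎

*Proof of Theorem 1.* For $R\ge1/18$, use the coarsened tiling with the smallest even $r\ge6$ such that $(r-4)/(r+4)\ge R$. Then $r\le8/(1-R)$, so $\ln r\le\ln8+\kappa(R)$. Since $\kappa(R)\ge18^{-1/2}$, this gives $\delta=O(\kappa(R))$.

For $R<1/18$, use the refined tiling with $\ell=\lfloor(18R)^{-1/2}\rfloor$. Then $\delta=O(\sqrt R)=O(\kappa(R))$.

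Item 1 holds by construction, item 2 by (10) and (11), item 3 by Proposition 1, and item 5 by (8).

Now let $q\to\infty$. The systole tends to infinity, and so do the area and $n$. For large $q$ we also have $n\le q^{37}$. Lemma 1 and Proposition 2 give

$$d\ge\frac{c_0\ln n}{111\,\delta},$$

which proves item 4.

Finally, set $p_{\rm th}=(2\mu)^{-2}\min\{1/4,\ e^{-4\kappa(R)/c}\}$. For $p\le p_{\rm th}$, item 4 gives $(2\mu\sqrt p)^d\le n^{-2}$. Item 6 follows from (12). ∎

### 7.4 Optimality

We now consider an arbitrary Floquet code. The proof of (1) cleans the observables off most of the decoding graph in two independent ways, and then bounds $k$ by the overlap of what remains. Bounding $k$ by such a remainder goes back to [19], and two independent partitions are used in [22] for check graphs of polynomial growth. Here the graph-edge condition allows us to clean a ball of radius about $d/2$, however many edges it contains.

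Write $\langle A,B\rangle=0$ if the Pauli operators $A$ and $B$ commute, and $\langle A,B\rangle=1$ otherwise.

**Lemma 5.** Fix a time and an observable with reference operator $P$. There is a physical Pauli operator $L$ such that an error $E$ at that time flips the observable exactly when $\langle E,L\rangle=1$. The noiseless state at that time is an eigenstate of $L\otimes P$. In particular, any two observables satisfy $\langle L,L'\rangle=\langle P,P'\rangle$.

*Proof.* Allow errors on the reference as well. The flip of the observable is a linear function of the error, so it is given by commutation with a Pauli operator. The reference is otherwise untouched, so this operator has the form $L\otimes P$.

Conditioned on earlier outcomes, the noiseless state is a pure stabilizer state. Applying one of its stabilizers as an error changes nothing. Hence $L\otimes P$ commutes with the whole stabilizer group, and so belongs to it up to sign. Any two such operators commute. ∎

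The next lemma uses the random partition of Calinescu, Karloff, and Rabani [27], analyzed as by Mendel and Naor [28].

**Lemma 6.** Let $G$ be a multigraph with at most $2M$ edges, and let $\rho\ge1$ be an integer. Each vertex can be randomly assigned a center within distance $\rho$ so that each edge is *cut*, meaning that its ends have different centers, with probability at most $1-(M+1)^{-1/\rho}$.

*Proof.* Choose $t$ uniformly from $\{1,\dots,\rho\}$, and independently choose a uniformly random order of the vertices. The center of $v$ is the first vertex within distance $t$ of $v$.

Loops are never cut. For any other edge $uv$, let $U_t$ be the set of vertices within distance $t$ of $u$ or $v$. If the first vertex of $U_t$ lies in $U_{t-1}$, it is the center of both ends. We have $|U_0|=2$ and $|U_\rho|\le2M+1$. By the inequality of arithmetic and geometric means, the edge is uncut with probability at least

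$$\frac1\rho\sum_{t=1}^{\rho}\frac{|U_{t-1}|}{|U_t|}\ge\left(\frac{|U_0|}{|U_\rho|}\right)^{1/\rho}\ge(M+1)^{-1/\rho}.\qquad∎$$

*Proof of Theorem 2(a).* We may assume $d\ge4$. Put $\rho=\lfloor d/2\rfloor-1$, so that $2\rho+1<d\le2\rho+3$.

Form a multigraph $G$ whose vertices are the detectors and one boundary vertex $\partial$. Its $2n$ edges are the errors in the hypothesis. An error that flips one detector joins that detector to $\partial$, and an error that flips none is a loop at $\partial$. For an edge $e$, let $\bar e$ be the other chosen error on the same qubit.

For an observable, let $\lambda(e)\in\mathbb F_2$ indicate whether $e$ flips it. The errors along a closed walk flip no detector. Hence $\lambda$ sums to zero along every closed walk of length less than $d$.

Choose centers by Lemma 6, and let $\mathcal C$ be the set of cut edges. Define $\phi(v)$ as the sum of $\lambda$ along a shortest path to $v$ from its center. An uncut edge $uv$ and the two paths to its ends form a closed walk of length at most $2\rho+1$. Therefore

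$$\lambda(uv)=\phi(u)+\phi(v)\qquad(uv\notin\mathcal C).$$

Add a constant to $\phi$ so that $\phi(\partial)=0$, and multiply the observable by all detectors $v$ with $\phi(v)=1$. The result is an observable with the same reference operator, and no edge outside $\mathcal C$ flips it.

Apply this to all $2k$ observables, obtaining flip functions $\lambda_i$ supported on $\mathcal C$. Repeat with an independent choice of centers, obtaining $\lambda'_j$ supported on $\mathcal C'$. Let $L_i$ and $L'_j$ be the corresponding operators from Lemma 5. The errors $e$ and $\bar e$ form an anticommuting basis on their qubit, so

$$\langle P_i,P_j\rangle=\langle L_i,L'_j\rangle=\sum_{e\in\mathcal C,\ \bar e\in\mathcal C'}\lambda_i(e)\,\lambda'_j(\bar e)\pmod2.$$

As a matrix in $(i,j)$, the left side has rank $2k$, and each term on the right has rank at most one. There are thus always at least $2k$ terms. Taking expectations and using independence gives

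$$2k\le2n\left(1-(n+1)^{-1/\rho}\right)^2. \tag{13}$$

Equivalently, $\rho\le\ln(n+1)/\kappa(R)$, which proves (1). The last assertion follows from $\kappa(R)\ge\sqrt R$. ∎

**Decomposed hyperedges.** Decomposing hyperedges into a bounded number of graph-edge faults does not escape the logarithmic bound. Suppose that each of the $2n$ errors has the same effect on detectors and observables as a sum of at most $b$ circuit faults, each flipping at most two detectors. Build $G$ from these at most $2bn$ faults and clean as above. An error can flip a cleaned observable only if one of its pieces is cut, which has probability at most $b\ln(bn+1)/\rho$. The same rank argument gives, for $d\ge4$,

$$k(d-3)^2\le4b^2n\ln^2(bn+1).$$

*Proof of Theorem 2(b).* Apply Lemma 5 just after a step. The operators $L_j$ have the commutation relations of $k$ qubits. The operators measured in that step are independent and stabilize the state up to sign, so they commute with each other and with every $L_j$. There are therefore at most $n-k$ of them. In particular, a step with $n/2$ measurements forces $R\le1/2$.

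An error on a qubit that is never measured flips no detector. Since $d\ge2$, no $L_j$ acts on such a qubit. At least $k$ qubits must therefore be measured in each period, which gives $k\le2T(n-k)$. Hence

$$T\ge\max\left\{1,\frac{R}{2(1-R)}\right\}\ge\frac1{3(1-R)}.\qquad∎$$

## 8 Summary

### 8.1 Conclusion

The HTF code keeps the $XX/ZZ$ measurements, degree-three connectivity, logarithmic distance, and matching decoder of the HCF code, while raising the rate to any value below one. Its graph-edge property includes correlated measurement faults, and its distance and threshold are proved at the circuit level. At every fixed rate, no graph-edge code improves the asymptotic distance by more than an absolute constant factor. The growth of the period as $R\to1$ is unavoidable for two-body measurements.

### 8.2 Outlook

Most steps of our schedule are spent on routing, and the proved threshold is very small. A short schedule with rate just above $1/2$ would be a natural target for numerical work. Other open problems are the sharp constant in (1) and the best dependence of the matching threshold on $1-R$.

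## Appendix A: Faults in the parity sequence

We prove Lemma 3.

**The $Z$ part.** This part affects only $X$ flows. Let $J$ be the set of indices $j$ for which it flips the tracked operator $\xi_j$ of (6). On every even product of the $\xi_j$, it acts as the error $\prod_{j\in J}Z_{v_j}$ applied after the sequence. It remains to show that $J$ is an interval.

An idle fault on $v_j$ gives $J\subseteq\{j\}$. Consider any other fault during block $i$, or between blocks $i$ and $i+1$. Its location contains no data item other than $v_i$.

- For $j>i$, the current operator is $X_{v_j}$, which is not flipped.
- For $j<i$, the current operator is $X_{v_j}X_aX_b$, and it records no outcome at this location. Either all of these operators are flipped or none is.

Hence $J$ is one of

$$\varnothing,\qquad\{i\},\qquad\{1,\dots,i-1\},\qquad\{1,\dots,i\}.$$

An ancilla fault before block 1 flips no $\xi_j$. An ancilla fault after block $s$ flips all of them or none.

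**The $X$ part.** This part affects only the readout flow and the data $Z$ flows. A location contains at most one data item $v_i$, and the data $Z$ flows record no outcomes. So at most the readout flow and the flow of $Z_{v_i}$ are flipped. There are three nontrivial cases.

| Flows flipped | Equivalent error |
|---|---|
| readout only | wrong value of $S$ |
| $Z_{v_i}$ only | $X_{v_i}$ after the sequence |
| both | $X_{v_i}$ before the sequence |

Both arguments allow any combination of Pauli errors and an outcome flip at the location. ∎

## Appendix B: Routing on a tape

We prove Lemma 4. Declare sites $1,\dots,4$ empty, and regard the contents of all other sites as items. Reading the items along the path gives a word whose first four entries are ancillas. Group the empty sites into two adjacent pairs, called *gaps*. One hop moves a gap past a neighboring item without changing the word.

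**Exchanges.** To exchange entries $j$ and $j+2$ of the word, place $g$ gaps immediately before entries $j,j+1,j+2$, and the other $2-g$ gaps immediately after them. These three items then occupy the sites starting at $j+2g$.

If $j$ is even, choose $g\in\{1,2\}$ so that $j+2g=4i+2$ for some $i$. Sites $4i$ and $4i+1$ are empty. Perform three hops through site $4i+1$:

$$4i+2\to4i,\qquad4i+4\to4i+2,\qquad4i\to4i+4.$$

If $j$ is odd, choose $g\in\{0,1\}$ so that $j+2g=4i+1$ for some $i$. Sites $4i+4$ and $4i+5$ are empty. Perform three hops through site $4i+4$:

$$4i+3\to4i+5,\qquad4i+1\to4i+3,\qquad4i+5\to4i+1.$$

In both cases, all hops follow tape edges, and the two outer items are exchanged.

**Advances.** Take $a,m,b$ to be entries $j,j+1,j+2$, where $j\in\{1,2\}$ has the parity of the positions of the $v_i$. If the next two entries are $x,y$, three exchanges advance the ancillas by two positions:

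$$(a,m,b,x,y)\to(a,m,y,x,b)\to(y,m,a,x,b)\to(y,x,a,m,b). \tag{14}$$

Between exchanges, park both gaps immediately before these five items, so that the five occupy consecutive sites. After the advance, move the gaps past $y$ and $x$. The gaps stay within a bounded distance of the ancillas, so an advance takes $O(1)$ hops.

**Measurements.** Measure $Z_aZ_m$ first. In successive advances, $y$ runs in order through the later entries whose position has the parity of $j$. These include every $v_i$.

When $y=v_i$, measure $X_mX_{c_{i-1}}$ in the first arrangement of (14), $Z_mZ_{v_i}$ in the second, and $X_mX_{c_i}$ in the last. Each measured pair is adjacent. After $v_s$, measure $Z_aZ_m$ and undo all hops in reverse order. There are at most $2L$ advances, so the total number of steps is $O(L)$. ∎
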